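# Flat cones and top-dimensional cells in the Tits boundary of a CAT(0) complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie proved that, away from its endpoints, a segment in the Tits boundary of a CAT(0) 2-complex bounds a flat sector. We prove the corresponding theorem in every dimension, with no smoothness assumption on the cells. We also show that every topological $(n-1)$-manifold in the Tits boundary of an $n$-complex of finite type is piecewise spherical, and that every $n$-quasiflat is at finite Hausdorff distance from finitely many flat simplicial cones. In dimension two we answer Xie's question on the lengths of circles in the Tits boundary.

## 1. Introduction

All CAT(0) spaces are complete. The Tits boundary $\partial_TX$ carries the angle metric, which agrees with the Tits metric at distances below $\pi$. A *flat cone* $C\subset X$ is an isometrically embedded closed convex Euclidean cone. It is *simplicial* if it is spanned by linearly independent vectors. We write $\partial C\subset\partial_TX$ for its ideal boundary.

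### Previous results

Xie [X, Theorem 3.1] considers cocompact piecewise Riemannian CAT(0) 2-complexes; the published version only asks for finitely many isometry types of cells. He shows that if $\gamma:[0,h]\to\partial_TX$ is a geodesic and $h\le\pi$, then $\gamma([\varepsilon,h-\varepsilon])$ bounds a flat sector. The proof uses the Gauss–Bonnet theorem. The strongest related results that I know are the following.

- A whole round sphere in the Tits boundary of a proper CAT(0) space bounds a flat, unless it bounds a hemisphere (Schroeder; Leeb [L]).
- In a proper cocompact piecewise Euclidean CAT(0) 2-complex, a quasiflat is Hausdorff close to a set that is locally flat outside a compact set (Bestvina–Kleiner–Sageev [BKS]).
- Top-dimensional quasiflats are Hausdorff close to finitely many flat cones in symmetric spaces and Euclidean buildings [KLe, EF], and in cube complexes (Huang [H]). See [HKS, BBP] for cubical refinements and [BHS, Bo] for coarse median analogues.
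- In a general proper CAT(0) space, a quasiflat of top rank is *sublinearly* close to a geodesic cone, which need not be flat or polyhedral (Kleiner–Lang [KLa]). Huang–Kleiner–Stadler [HKS] extend this to Morse quasiflats.

Above dimension two, these polyhedral conclusions rely on Weyl chambers, hyperplanes or medians. We show that a finiteness condition suffices.

### New results

Let $X$ be a simplicial complex with a CAT(0) metric inducing the topology of barycentric coordinates. We say that $X$ has *finite type* if:

- its simplices have bounded diameter;
- for each $N$, the subcomplexes with at most $N$ simplices and diameter at most $N$ fall into finitely many classes under isometries taking simplices to simplices. Here subcomplexes carry the metric restricted from $X$.

Every locally finite complex with a cocompact group of cellular isometries has finite type, whatever its CAT(0) metric. After subdivision this includes Xie's cocompact complexes.

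So does every CAT(0) $M_\kappa$-complex with finitely many shapes, locally finite or not. Indeed, a geodesic of bounded length lies in a bounded number of cells [BH, I.7]. The metric on a small subcomplex is therefore determined by which of finitely many model complexes containing it occur in $X$.

In Theorems A–C, $X$ is a CAT(0) complex of finite type and dimension $n\ge2$.

**Theorem A.** *Let $\Omega\subset\mathbb S^{n-1}$ be open and let $\varphi:\Omega\to\partial_TX$ be locally distance preserving. Let $K\subset\Omega$ be a compact set whose cone $C(K)\subset\mathbb R^n$ is convex and is not a linear subspace. Then there is an isometric embedding $C(K)\to X$ inducing $\varphi$ on $K$.*

Xie's theorem is the case $n=2$, $\Omega=(0,h)$, $K=[\varepsilon,h-\varepsilon]$. When $n=2$, every arc in $\partial_TX$ is locally round. In higher dimensions a cell can be singular, and the next theorem treats all cells.

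**Theorem B.** *Let $\Lambda\subset\partial_TX$ be homeomorphic to an $(n-1)$-manifold without boundary, and let $K\subset\Lambda$ be compact. Then there are flat simplicial $n$-cones $C_1,\dots,C_m\subset X$ with*
$$K\subset\partial C_1\cup\dots\cup\partial C_m\subset\Lambda,$$
*such that each $\partial C_i\cap\partial C_j$ is a convex spherical polytope or is empty.*

**Theorem C.** *The image of every quasi-isometric embedding $\mathbb R^n\to X$ is at finite Hausdorff distance from a finite union of flat simplicial $n$-cones.*

Xie asks in [X, §1] whether the lengths of circles in $\partial_TX$ form a discrete set. He proves this when all angles of the cells are rational multiples of $\pi$. We remove that hypothesis.

**Theorem D.** *Let $X$ be a locally compact piecewise Riemannian CAT(0) 2-complex with geodesic edges and a cocompact group of cellular isometries. For each $V$, only finitely many numbers at most $V$ are lengths of circles in $\partial_TX$.*

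**Scope.** Some finiteness condition is necessary. A negatively curved Hadamard surface of finite total curvature has a circle as its Tits boundary, but contains no flat sector.

The restriction to the top dimension is also needed in Theorem A. Attach half-planes to $\mathbb R^2\times[0,1]$ along the lines $\{(s,0,0)\}$ and $\{(0,t,1)\}$. Consider a Tits segment that leaves the boundary of the first half-plane, crosses the positive quadrant, and enters the boundary of the second. A flat sector bounded by it would contain rays of both lines. Their squared distance function $s^2+t^2+1$ cannot occur for rays in a plane.

We do not treat lower-dimensional Morse quasiflats.

**Method.** We use supports of top-dimensional cycles and their geodesic extension property, following [KLe, X, BKS, H]. Lemma 4.2 adapts packing arguments of [BKS] and Lytchak–Nagano [LN]. The main new step is Theorem 5.1: near each ideal point, the support splits off a line exactly. An induction on the cross-section then produces the cones.

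## 2. Admissible sets

In §§2–6, $X$ is any CAT(0) space. Fix $p\in X$, put $|x|=d(p,x)$, and let $\rho_\eta$ be the ray from $p$ to $\eta\in\partial_TX$.

Let $S\ne\emptyset$ and $\Gamma$ be closed subsets of $X$. We give $S$ the restricted metric; it need not be convex. Write $B_X(q,r)$ for open balls in $X$, and put
$$B(q,r)=S\cap B_X(q,r),\qquad W_c=\{q\in X:d(q,\Gamma)>c(1+|q|)\}\quad(0<c\le1),$$
where $d(q,\emptyset)=\infty$.

We call $(X,S,\Gamma)$ *admissible* if the following conditions hold. They do not depend on $p$.

- **(A1)** If $q\in X$, $x\in S$, $q\ne x$ and $0<r<d(x,\Gamma)$, then $[q,x]$ can be prolonged beyond $x$ by a segment of length $r$ contained in $S$.
- **(A2)** $S$ is proper and lies in a bounded neighbourhood of $\bigcup_{\eta\in L}\rho_\eta$, for some compact $L\subset\partial_TX$.
- **(A3)** For each $c$ there is a finite list of pointed metric spaces with this property: every $x\in S\cap W_c$ is within distance $1$ of some $y\in S$ such that $(B(y,5),y)$ is isometric to a member of the list.

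**Lemma 2.1.** *(a) Assume (A1) and (A2). For $c,\theta>0$ there is $N(c,\theta)$ such that $B(q,R)$ is covered by $N(c,\theta)$ sets of diameter at most $\theta R$, whenever $q\in W_c$ and $R>0$, or $q=p$ and $R\ge1$.*

*(b) If $\Gamma=\emptyset$, then (A1) and the covering property at $p$ imply (A2).*

*Proof.* (a) For $q=p$, use compactness of $L$ when $R$ is large, and properness otherwise. Now let $q\in W_c$ and put $R_q=c(1+|q|)$. If $R\ge R_q$, then $B(q,R)\subset B(p,(1+1/c)R)$. If $R<R_q$, geodesic contraction towards $q$ with factor $R/R_q$ is $(R/R_q)$-Lipschitz. By (A1), the image of $B(q,R_q)$ under this contraction contains $B(q,R)$.

(b) The set $S$ is complete and its balls are totally bounded, so it is proper. By (A1), each point of $S\setminus\{p\}$ lies on a ray from $p$ that is eventually in $S$. The covering property at large radii shows that the endpoints of these rays form a totally bounded set. Let $L$ be its closure in the complete space $\partial_TX$. ∎

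For $\xi\in\partial_TX$ and $0<\varepsilon<1$, put
$$U_\varepsilon=U_\varepsilon(\xi)=\bigcup_{t>1/\varepsilon}B_X(\rho_\xi(t),\varepsilon t).$$
This set is convex, since $d(x,\rho_\xi(t))-\varepsilon t$ is convex in $(x,t)$. Let $\Phi_sx$ be the point at distance $s\ge0$ from $x$ on $[x,\xi)$. The map $\Phi_s$ is 1-Lipschitz and sends $U_\varepsilon$ into itself. Changing $p$ gives a cofinal family of sets $U_\varepsilon$.

Call $\xi$ *interior* if some $U_\varepsilon$ misses $\Gamma$. Then a smaller $U_\varepsilon$ lies in some $W_c$. Convergence $x_i\to\xi$ refers to the cone topology. From here through §6, $(X,S,\Gamma)$ is admissible.

**Lemma 2.2.** *(a) If $x_i\in S$ and $x_i\to\xi$, then $x_i$ eventually lies in each $U_\varepsilon$.*

*(b) If $\xi$ is interior and $\varepsilon$ is small, then for every $y\in S\cap U_\varepsilon$ the segment $[p,y]$ can be prolonged by a ray in $S$.*

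*Proof.* (a) The point $x_i$ is at bounded distance from some $\rho_{\eta_i}(t_i)$ with $\eta_i\in L$. Every Tits accumulation point of $(\eta_i)$ equals $\xi$. Hence $\angle(\eta_i,\xi)\to0$, and $d(x_i,\rho_\xi(t_i))=o(t_i)$.

(b) Choose $U_{\varepsilon_0}\subset W_c$. If $y_i\to\xi$ and $y_i\in[p,y_i']$, then $y_i'\to\xi$. So by (a), for small $\varepsilon$, every prolongation of $[p,y]$ in $S$ stays in $U_{\varepsilon_0}$. We can therefore iterate (A1) with $r=c$. ∎

## 3. Splitting functions

Let $A\subset S$ be nonempty and open. Call $f:A\to\mathbb R$ a *splitting function* if there is a number $|f|\ge0$ with the following property. For each $x\in A$ and all $t$ near $0$ there is a point of $A$, denoted $x+tf$, such that
$$d(x+tf,y)^2=d(x,y)^2+2t\,(f(x)-f(y))+t^2|f|^2\qquad\text{for all }y\in A.\tag{3.1}$$
The model is the first coordinate on $\mathbb R\times Y$.

The point $x+tf$ is unique. Taking $y=x$ and $y=x+tf$ gives
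$$d(x,x+tf)=|t||f|,\qquad f(x+tf)=f(x)+t|f|^2.$$
Substitution in (3.1) now shows that $x\mapsto x+tf$ is a distance-preserving local flow whose flow lines are geodesics. Since $S$ is complete, a flow line continues, with (3.1) valid, until it leaves $A$. Also, $|f|=0$ exactly when $f$ is constant.

Given splitting functions $f,g$, expand $d(x+tf,y+sg)^2$ by (3.1) in both orders. This gives
$$\frac{f(y+sg)-f(y)}{s}=\frac{g(x+tf)-g(x)}{t}.$$
Both sides therefore equal a constant $\langle f,g\rangle$. It follows that $(x+tg)+tf$ satisfies (3.1) for $f+g$, with $|f+g|^2=|f|^2+2\langle f,g\rangle+|g|^2$.

Thus splitting functions modulo constants form an inner product space $E(A)$, and
$$d(x+f,x+g)=|f-g|\qquad\text{if }|f|,|g|<d(x,S\setminus A).\tag{3.2}$$
By properness, $E(A)$ is finite dimensional. Restriction to a smaller open set is a linear isometric embedding. Put
$$E(x)=E(B(x,1)),\qquad k(x)=\dim E(x).$$
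By (3.2) and Lemma 2.1, $k$ is bounded on each $S\cap W_c$.

**Lemma 3.1.** *For each $x\in S$ there is $r\in(\frac12,1)$ such that restriction $E(x)\to E(B(x,r))$ is bijective. Consequently, if $d(x,y)<1-r$, restriction to $B(x,r)$ identifies $E(y)$ with a subspace of $E(x)$.*

*Proof.* The finite-dimensional spaces $E(B(x,r))$ decrease as $r\uparrow1$, so they stabilize. An element of the stable space extends compatibly to all these balls. The flows of the extensions agree by uniqueness, so (3.1) holds on $B(x,1)$. ∎

Suppose $k$ is constant on an open set $O\subset S$. Then $E$ is locally constant on $O$. The sets $\{x+f:f\in E(x),\ |f|\text{ small}\}$ are charts which partition $O$ into connected flat Riemannian manifolds, called *leaves*. The inclusion of a leaf in $X$ is locally distance preserving.

A unit speed geodesic $\gamma:I\to S$ is *tangent to $E$ at $s$* if there is $f_s\in E(\gamma(s))$ with $\gamma(s+t)=\gamma(s)+tf_s$ for all small $t$ such that $s+t\in I$. The geodesics of leaves are exactly the geodesics in $O$ that are everywhere tangent to $E$.

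**Lemma 3.2.** *Let $I$ be a nondegenerate interval, and suppose $\gamma$ is tangent to $E$ on its interior. Then $\gamma$ is tangent to $E$ on $I$, and $k$ is constant along $\gamma$. The flows of the $f_s$ combine to give isometries of $B(\gamma(s),1)$ onto $B(\gamma(s'),1)$ for all $s,s'\in I$, and their trajectories are geodesics.*

*Proof.* Let $s'$ be close to $s$, and let $y$ lie in the domains of both $f_s$ and $f_{s'}$. By (3.1), the derivative of $d(\gamma(\cdot),y)^2$ at $s'$ equals both $-2f_s(y)$ and $-2f_{s'}(y)$, up to constants independent of $y$. So $f_s-f_{s'}$ is constant on the overlap, and the two flows agree there.

Let $a\in I$ be an endpoint, and take $r$ from Lemma 3.1 for $\gamma(a)$. For $s$ near $a$, the class of $f_s$ in $E(B(\gamma(a),r))$ is independent of $s$, and $\gamma$ is one of its flow lines. This class extends to $E(\gamma(a))$, which proves tangency at $a$.

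For fixed $r<1$ and small $t$, the flow of $f_s$ maps $B(\gamma(s),r)$ isometrically onto $B(\gamma(s+t),r)$. Compose these compatible maps and let $r\uparrow1$. The trajectories are local geodesics, hence geodesics. Isometric balls have the same value of $k$. ∎

## 4. Strained points

Let $0<\delta<1$. Say that $x\in S$ is *$\delta$-strained from* $q\in X$ if $d(q,x)\ge1/\delta$, $d(x,\Gamma)\ge1/\delta$, and $x$ is the midpoint of a segment $[q,z]$ such that
$$h(y):=d(q,y)+d(y,z)-d(q,z)\le4\delta\,d(x,y)\qquad\text{for all }y\in B(x,1/\delta).$$

**Lemma 4.1.** *Let $x\in S$ be the midpoint of $[q,z]$, with $r=d(q,x)\ge\delta^{-2}$ and $d(x,\Gamma)>\delta r$. Suppose that every $y\in S$ with $d(x,y)=\delta r$ is the midpoint of a segment $[q,y']$ with $d(z,y')\le4\delta r$. Then $x$ is $\delta$-strained from $q$.*

*Proof.* For such $y$, the CAT(0) midpoint inequality gives
$$d(z,y)^2+d(q,y)^2\le\tfrac12d(z,q)^2+\tfrac12d(z,y')^2\le2r^2(1+4\delta^2).$$
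Hence $h(y)\le2r\sqrt{1+4\delta^2}-2r\le4\delta\,d(x,y)$. By (A1), every point of $B(x,1/\delta)\setminus\{x\}$ lies on a segment from $x$ to such a $y$. The conclusion follows because $h$ is convex and $h(x)=0$. ∎

**Lemma 4.2.** *Let $x_1,\dots,x_m\in S$, and suppose that $r_i=d(q,x_i)$ satisfy $r_1\ge\delta^{-2}$ and $r_{i+1}\ge2r_i$. Put $R=2r_m$. Assume:*

1. *$d(x_i,\Gamma)>\delta r_i$, and for every $y\in S$ with $d(y,x_i)\le\delta r_i$, the segment $[q,y]$ can be prolonged in $S$ to total length $2R$;*
2. *$B(q,2R)$ is covered by $N$ sets of diameter at most $\delta R/2$, where $N^2<m$.*

*Then some $x_i$ is $\delta$-strained from $q$.*

By (A1), condition 1 holds whenever $d(q,\Gamma)>2R$.

*Proof.* Suppose not. By Lemma 4.1 there are constant speed geodesics $\gamma_i,\gamma_i':[0,R]\to X$, starting at $q$ and ending in $B(q,2R)$, such that $\gamma_i(r_i)=x_i$ and the function
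$$u_i(s)=d(\gamma_i(s),\gamma_i'(s))/s$$
satisfies $u_i(r_i)=\delta$ and $u_i(2r_i)>2\delta$.

By the pigeonhole principle there are $i<j$ with
$$d(\gamma_i(R),\gamma_j(R))\le\delta R/2,\qquad d(\gamma_i'(R),\gamma_j'(R))\le\delta R/2.$$
Convexity gives $|u_i-u_j|\le\delta$ on $(0,R]$. But $u_i$ is nondecreasing, so $u_i(r_j)>2\delta$, while $u_j(r_j)=\delta$. ∎

**Corollary 4.3.** *If $\xi$ is interior and $x_i\in S$ converges to $\xi$, then, after passing to a subsequence, $x_i$ is $\delta_i$-strained from $p$ with $\delta_i\to0$.*

*Proof.* We may assume $|x_{i+1}|\ge2|x_i|$. For each small $\delta$, Lemmas 2.1 and 2.2 verify the hypotheses of Lemma 4.2, with $q=p$, for all sufficiently long and late blocks of terms. Take a diagonal subsequence. ∎

Ultralimits below are taken along a nonprincipal ultrafilter $\omega$, without rescaling.

**Lemma 4.4.** *Let $x_i\in S\cap W_c$ be $\delta_i$-strained from $q_i$, with $\delta_i\to0$. Let $(X_\omega,S_\omega,x_\omega)$ be the ultralimit of $(X,S,x_i)$. Let $\ell$ be the limit line of the segments $[q_i,z_i]$, and let $\mathbb R\times X'$ be its parallel set. Then $S_\omega=\mathbb R\times S'$, and $(X',S',\emptyset)$ is admissible.*

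*If $y_i$ is associated to $x_i$ by (A3), then $B(y_i,5)$ is isometric to $B(y_\omega,5)\subset S_\omega$ for $\omega$-almost all $i$.*

*Proof.* Since $d(x_i,\Gamma)\to\infty$, the set $S_\omega$ satisfies (A1) with empty $\Gamma$. The covering bounds of Lemma 2.1 pass to the limit.

Almost all $B(y_i,5)$ are isometric to one model $M$. Closed balls of radius less than $5$ about the centre of $M$ are compact. Hence the limit of the isometries $M\to B(y_i,5)$ is an isometry onto $B(y_\omega,5)$. Points at bounded distance from $x_i$ eventually lie in $W_{c/2}$, so the same argument proves (A3) for $S_\omega$.

The functions $d(q_i,\cdot)-d(q_i,x_i)$ and $d(z_i,\cdot)-d(z_i,x_i)$ converge to the two Busemann functions of $\ell$; see [BH, II.8]. By the straining inequality their sum vanishes on $S_\omega$. Thus $S_\omega\subset\mathbb R\times X'$. For $(t,y)\in S_\omega$, apply (A1) from $(t\pm1,y)$. This shows that $\mathbb R\times\{y\}\subset S_\omega$, so $S_\omega=\mathbb R\times S'$. The factor $S'$ inherits (A1) and the covering bounds, and Lemma 2.1(b) gives (A2).

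It remains to check (A3) for $S'$. The 5-ball about $y$ in $S'$ is the zero set of a unit splitting function on the 5-ball $A$ about $(t,y)$ in $S_\omega$. It suffices to show that the pointed isometry type of this zero set depends only on the pointed ball $A$.

Let $f\ne f'$ be unit splitting functions on $A$ vanishing at its centre, and put $g=(f-f')/|f-f'|$. By (3.1), the reflection $x\mapsto x+(-2g(x))g$ is defined on all of $A$ and is an isometric involution fixing the centre. It pulls $f'$ back to $f$. ∎

The next lemma turns approximate splitting into exact splitting.

**Lemma 4.5.** *For $c,\alpha>0$ there is $\delta>0$ with the following property. If $x\in S\cap W_c$ is $\delta$-strained from $q$, then some unit $f\in E(x)$ satisfies $\angle_x(q,x+\frac12f)<\alpha$.*

*Proof.* Otherwise apply Lemma 4.4 to counterexamples with $\delta_i\to0$. The $\mathbb R$-coordinate, oriented towards the $q_i$, is a unit splitting function on $B(y_\omega,5)$. Transfer it through the model to a function $f_i$ on $B(y_i,5)\supset B(x_i,1)$. The points $x_i+\frac12f_i$ have the same ultralimit as the points of $[x_i,q_i]$ at distance $\frac12$ from $x_i$. The angles therefore tend to zero along $\omega$, a contradiction. ∎

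These two proofs also work when $S$ varies with $i$, provided that the covering bounds and the lists in (A3) are fixed. So $\delta$ depends only on those data and on $\alpha$.

## 5. Exact splitting near an ideal point

**Theorem 5.1.** *Let $\xi$ be interior. There is $U=U_\varepsilon(\xi)$ such that, for every $x\in S\cap U$, the ray $[x,\xi)$ lies in $S$ and is tangent to $E$.*

*Proof.* Call $x\in S$ *good* if its ray has these properties. If $x$ is good, the trajectories in Lemma 3.2 are rays asymptotic to $\xi$. Hence
$$\Phi_s\text{ maps }B(x,1)\text{ isometrically onto }B(\Phi_sx,1),\tag{5.1}$$
and it moves points along flow lines of splitting functions.

The good set is closed. Indeed, suppose good points $x_i$ converge to $x$. By (5.1), the ray $[x,\xi)$ lies in $S$. Near $\Phi_sx$ it is a flow line of an element of $E(\Phi_sx_i)$. For fixed $s$ and large $i$, this space is contained in $E(\Phi_sx)$ by Lemma 3.1.

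We show by induction on $j$ that, for some $\varepsilon$, all points of $S\cap U_\varepsilon$ with $k<j$ are good. This suffices because $k$ is bounded near $\xi$. The case $j=0$ is vacuous.

Assume the statement for $j$, with $U=U_\varepsilon\subset W_c$. Put
$$Z=\{x\in S\cap U:\ k(x)=j\text{ and }x\text{ is not good}\}.$$
Points near a point of $Z$ are not good, so they have $k\ge j$. They have $k\le j$ by Lemma 3.1. Thus $Z$ is open in $S$ and is partitioned into leaves. We must show that $Z$ does not accumulate at $\xi$. Write $\rho=\rho_\xi$.

*Step 1: a geodesic of a leaf of $Z$ can be continued as long as it stays in $U$.*

Let $\gamma:[0,a)\to Z$ be such a geodesic, with limit $y\in U$. By Lemma 3.2, it is tangent to $E$ at $y$, and $k(y)=j$. It is enough to show that $y$ is not good.

Suppose it is. Choose $x$ on $\gamma$ so close to $y$ that $E(x)=E(y)$, and let $\sigma$ be the ray $[x,\xi)$. By (5.1) for $y$, this ray lies in $S\cap U$. Near each of its points, it is a flow line of a locally defined splitting function. By (3.2), a splitting function is locally determined by one half of a flow line. So one-sided tangency of $\sigma$ to $E$ implies tangency.

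Since $E(x)=E(y)$, the ray $\sigma$ is tangent to $E$ at $0$. If it is not tangent everywhere, Lemma 3.2 gives a maximal interval of tangency $[0,b]$, with $k(\sigma(b))=j$. For $t$ slightly larger than $b$ there are two possibilities. If $k(\sigma(t))=j$, then $E(\sigma(t))=E(\sigma(b))$. If $k(\sigma(t))<j$, then $\sigma(t)$ is good. In both cases $\sigma$ is tangent at $t$, contrary to maximality. Thus $x$ is good, contradicting $x\in Z$.

*Step 2: each leaf $M$ of $Z$ is closed in $U$, and*
$$\liminf_{t\to\infty}d(\rho(t),M)/t>0.\tag{5.2}$$

Fix $x\in M$, and let $M_x$ be the image of the Riemannian exponential map of $M$ at $x$. Since $M$ is flat, $M_x$ is open in $M$.

Suppose $y_i\in M_x$ converge to $y\in U\cup\{\xi\}$, with $y\ne x$. Pass to a subsequence so that the initial unit vectors of $[x,y_i]$ converge to $v\in E(x)$. The leaf geodesic with initial vector $v$ agrees with the geodesic from $x$ to $y$ as long as both are defined. The latter lies in $U$, so Step 1 shows that it is entirely a leaf geodesic.

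It follows that $M_x$ is closed in $U$, and hence $M_x=M$. It also follows that $y=\xi$ is impossible, because $x$ is not good. This proves (5.2).

*Step 3: if $Z$ accumulates at $\xi$, there are leaves $M_i$ with*
$$\limsup_{t\to\infty}d(\rho(t),M_i)/t\longrightarrow0.\tag{5.3}$$

Take $x_i\in Z$ converging to $\xi$, and let $M_i$ be their leaves. By Corollary 4.3 and Lemma 4.5, after passing to a subsequence there are maximal leaf geodesics $\gamma_i$ from $x_i$ whose angles with $[x_i,p]$ tend to $\pi$. (For $j=0$ this is already a contradiction.)

For any parameters $s_i$, triangle comparison shows that $|\gamma_i(s_i)|\ge|x_i|$ for large $i$. It also shows that the comparison angle at $p$ between $x_i$ and $\gamma_i(s_i)$ tends to zero. Hence $\gamma_i(s_i)\to\xi$.

By Lemma 2.2(a), for each $\varepsilon'<\varepsilon$ the whole of $\gamma_i$ lies in $U_{\varepsilon'}$ when $i$ is large. The closure of $U_{\varepsilon'}$ lies in $U$, so Step 1 shows that $\gamma_i$ is a ray. The convex function $d(\rho(\cdot),\gamma_i)$ then has asymptotic slope at most $\varepsilon'$. This proves (5.3).

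*Step 4: contradiction.*

Take $\delta$ from Lemma 4.5 with $\alpha=\pi/2$, and take $m>N(c,\delta/4)^2$. By (5.2) and (5.3), we can choose and relabel $m$ leaves so that, for all large $t$, the numbers $r_i=d(\rho(t),M_i)$ satisfy
$$r_1\ge\delta^{-2},\qquad r_{i+1}\ge2r_i,\qquad4r_m<\varepsilon t.$$
Put $q=\rho(t)$. The ball $B_X(q,\varepsilon t)$ lies in $U$ and misses $\Gamma$. By Step 2 and properness, each $M_i$ contains a point $y_i$ nearest to $q$.

By Lemma 4.2, some $y_i$ is $\delta$-strained from $q$. By Lemma 4.5, a geodesic of $M_i$ leaves $y_i$ at an acute angle to $[y_i,q]$. The distance to $q$ initially decreases along it, a contradiction. ∎

We record one consequence. For $x,y\in S\cap U$,
$$\text{if }d(\Phi_sx,\Phi_sy)<1\text{ for some }s\ge0,\text{ then this distance is independent of }s.\tag{5.4}$$
Indeed, the distance is continuous in $s$, and by (5.1) it is constant from any time at which it is less than $1$.

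## 6. Covering by flat cones

Call a flat simplicial cone in $S$ *full* if it has nonempty interior in $S$. Say that cones $C_1,\dots,C_m$ *coarsely cover* $A\subset S$ if, for some $N$, each point of $A$ is joined to $\bigcup C_i$ by a chain in $S$ with at most $N$ steps, each of length less than $1$.

**Theorem 6.1.** *(a) Let $\xi$ be interior and $\theta>0$. Then some $S\cap U_\varepsilon(\xi)$ is coarsely covered by finitely many full cones whose boundaries lie within $\theta$ of $\xi$.*

*(b) If $\Gamma=\emptyset$, then $S$ is coarsely covered by finitely many full cones.*

*Proof.* We first deduce (a) from (b) applied to a cross-section.

Take $U=U_\varepsilon$ from Theorem 5.1. If $S\cap U=\emptyset$, there is nothing to prove. Otherwise move $p$ to a good point and shrink $U$, so that $\rho=\rho_\xi$ lies in $S$.

By Corollary 4.3 and Lemma 4.4, an ultralimit based at points $\rho(t_i)$, with $t_i\to\infty$, splits as $S_\omega=\mathbb R\times S'$. The limit of $s\mapsto\rho(t_i+s)$ lies in this product and shares a ray with $\ell$. So it is the line $\ell(s)=(s,o)$. Define
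$$\Psi:X\to X_\omega,\qquad\Psi(x)=\lim_\omega\Phi_{t_i}x.$$
This map is 1-Lipschitz, and $\Psi(\rho(s))=(s,o)$. On $S\cap U$ it has three further properties.

- It takes $\Phi_s$ to translation by $s$ in the $\mathbb R$-factor, since it takes rays towards $\xi$ to rays asymptotic to $\ell$.
- It maps each $B(x,1)$ isometrically onto the unit ball about $\Psi x$ in $S_\omega$, by (5.1) and properness.
- It is injective, by (5.4).

In particular, a chain in $S_\omega$ starting at $\Psi x$, with steps less than $1$, lifts to a chain in $S\cap U$ starting at $x$, provided its total length is less than $d(x,X\setminus U)$.

Let $S''\subset S'$ be the projection of $\Psi(S\cap U)$. Since $d(\Phi_sx,X\setminus U)\to\infty$, every such chain in $S'$ that starts in $S''$ stays in $S''$. By (b) for $S'$, the set $S''$ is therefore coarsely covered by full cones $C_1',\dots,C_m'\subset S''$, with chains of at most $N$ steps.

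Let $o_i$ be the apex of $C_i'$. Let $\lambda_i$ be the linear function on $C_i'$ equal to $1$ on its unit generators, so that $\lambda_i(y)\ge d(o_i,y)$. For large $\mu$ and $T$, consider the simplicial cone
$$P_i=\{(t,y):y\in C_i',\ t\ge T+\mu\lambda_i(y)\}.$$
For large $t$, the point $(t,o_i)$ has a preimage in $S\cap U$ at distance $O(1)$ from $\rho(t)$. If $(t,y)\in P_i$, the segment from $(t,o_i)$ to $(t,y)$ has length at most $t/\mu$. It therefore lifts when $\mu>2/\varepsilon$ and $T$ is large. Thus $P_i\subset\Psi(S\cap U)$.

The inverse of $\Psi|_{S\cap U}$ is locally distance preserving on the convex set $P_i$. Local geodesics in $X$ are geodesics, so it embeds $P_i$ isometrically. Its image $C_i$ is a full cone. The boundary $\partial C_i$ lies within $\arctan(1/\mu)$ of $\xi$, which we may take less than $\theta$.

Now let $x\in S\cap U_{\varepsilon'}$, say $d(x,\rho(s))<\varepsilon's$ with $s>1/\varepsilon'$. Write $\Psi x=(t,y)$. Join $y$ to a point $y'\in C_i'$ by a chain of at most $N$ steps. Then
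$$t>(1-\varepsilon')s,\qquad\lambda_i(y')=O(\varepsilon's+1).$$
For small $\varepsilon'$, it follows that $(t,y')\in P_i$ and that the chain at height $t$ lifts from $x$. By injectivity, the lift ends in $C_i$. This proves (a), given (b) for $S'$.

We prove (b) by induction on the largest dimension $\operatorname{rk}S$ of a Euclidean ball, of any radius, embedded isometrically in $S$. This number is finite by Lemma 2.1.

If $X$ is a point, then $S$ is a full cone of dimension zero. Otherwise (A1) shows that every point of $S$ is the origin of a ray in $S$, so $\operatorname{rk}S\ge1$. By the proof of Lemma 4.4, unit balls of $S_\omega$ embed isometrically in $S$. Hence $\operatorname{rk}S'<\operatorname{rk}S$, and by induction (a) holds at every $\xi$.

By (A2), finitely many of the resulting sets $U_\varepsilon(\xi)$ cover all but a bounded part of $S$. Choose a finite $\frac12$-net in that part, and follow a ray in $S$ from each net point until it leaves that part. This provides the remaining chains and proves (b). Statement (a) now follows for arbitrary $\Gamma$. ∎

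**Lemma 6.2.** *Suppose $(X,S,\Gamma)$ remains admissible after every rescaling. Let $C_1,C_2\subset S$ be flat simplicial cones such that every point of $I=\partial C_1\cap\partial C_2$ is interior. Then $I$ is a convex polytope or is empty.*

*Proof.* The set $I$ is compact and convex, so it suffices to show that its extreme points cannot accumulate at any $\xi\in I$. Rescale so that the two apices are less than $1$ apart, and take $U$ from Theorem 5.1.

Regard each $C_i$ as a vector cone, and let $e_i$ be its unit vector towards $\xi$. A point $\zeta\in I\setminus\{\xi\}$ near $\xi$ is represented in $C_i$ by $e_i+aw_i$, where $w_i\perp e_i$ is a unit vector and $a=\tan\angle(\xi,\zeta)$. Since $C_i$ is polyhedral, there is $a_0>0$, independent of $\zeta$, such that $e_i+a_0w_i\in C_i$. We may also assume that the ray spanned by this vector eventually lies in $U$.

Suppose $a<a_0$. For large $t$, put $x_i=t(e_i+a_0w_i)$ and $s=t(a_0/a-1)$. The points $\Phi_sx_i$ are corresponding points on the rays from the two apices to $\zeta$, so they are less than $1$ apart. By (5.4), $d(x_1,x_2)<1$. Hence the vectors $e_i+a_0w_i$ represent the same point of $I$, and $\zeta$ is not extreme. ∎

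## 7. Supports, and the proofs of Theorems B and C

Now let $X$ be an $n$-complex of finite type. Let $H$ be $\mathbb R^n$ or a closed linear half-space. We consider continuous maps $F:H\to X$ of two kinds.

- **(Q)** $H=\mathbb R^n$ and $F$ is a quasi-isometric embedding.
- **(T)** $F(tv)=\rho_{\varphi(v)}(t)$, where $\varphi$ is a topological embedding of the set of unit vectors of $H$ in $\partial_TX$.

Choose a simplicial approximation $G$ of $F$ on a sufficiently fine locally finite triangulation of $H$. It is at bounded distance from $F$. So each bounded subset of $X$ meets the images of only finitely many simplices.

Let $S$ be the union of the $n$-simplices occurring in the chain $G_*[H]$, with coefficients in $\mathbb Z/2$. Put $\Gamma=G(\partial H)$. The set $S$ is proper, and the chain is a cycle off $\Gamma$.

**Lemma 7.1.** *In case (Q), $S$ is at finite Hausdorff distance from $F(H)$. In case (T), $d(F(tv),S)=o(t)$ for each unit vector $v\notin\partial H$.*

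*Proof.* Define $w:G(H)\to H$ by choosing a preimage of each vertex and extending affinely. In case (Q), $|wG(z)-z|$ is bounded. In case (T) it is $o(|z|)$. Indeed, if $F(z_i)$ and $F(z_i')$ stay at bounded distance and go to infinity, then $|z_i|-|z_i'|$ is bounded, and injectivity of $\varphi$ forces the angle between $z_i$ and $z_i'$ to tend to zero.

In case (Q), take any $z_0$ and a large constant $R$. In case (T), take $z_0=tv$ and $R=\varepsilon t$, with $\varepsilon$ small and $t$ large. The closed $R$-ball about $z_0$ lies in the interior of $H$. Outside the open ball, $|wG(z)-z|<|z-z_0|$.

The straight-line homotopy now shows that $w_*G_*[H]$ is nonzero in $H_n(\mathbb R^n,\mathbb R^n\setminus\{z_0\};\mathbb Z/2)$. Hence $wG(z)=z_0$ for some $z$ with $G(z)\in S$, and necessarily $|z-z_0|<R$. This proves both assertions; in case (T) we use the continuity of $\varphi$ in the Tits metric. ∎

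**Lemma 7.2.** *The triple $(X,S,\Gamma)$ is admissible at every scale. The same holds for $(X,S_1\cup S_2,\Gamma_1\cup\Gamma_2)$ formed from two such supports.*

*Proof.* For (A1) we follow [BKS, §3]. Let $x\in S\setminus\Gamma$, $q\ne x$ and $\varepsilon>0$. Subdivide the chain finely, and let $\tau$ be the sum of its $n$-simplices containing $x$. Then $\tau$ lies in $B(x,\varepsilon)$, and $\partial\tau$ misses $x$.

Since $X$ has no $(n+1)$-simplices, $\tau$ is nonzero in $H_n(X,X\setminus\{x\};\mathbb Z/2)$. As $X$ is contractible, $\partial\tau$ does not bound in $X\setminus\{x\}$. The geodesic cone from $q$ over $\partial\tau$ must therefore contain $x$. Thus $x\in[q,z]$ for some $z\in S$ with $0<d(x,z)<\varepsilon$.

Let $r<d(x,\Gamma)$. Consider prolongations $[x,z]$ of $[q,x]$ that have length at most $r$, end in $S$, and lie in the closed $\varepsilon$-neighbourhood of $S$. By properness there is a longest one. By the preceding paragraph, its length exceeds $r-\varepsilon$. Letting $\varepsilon\to0$ proves (A1).

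Condition (A2) is immediate in case (T). In case (Q), $S$ is proper and quasi-isometric to $\mathbb R^n$, so Lemma 2.1(b) applies. Both (A1) and (A2) pass to unions.

Finally, (A1) and (A2) imply (A3) for any union $S$ of $n$-simplices. By finite type, there is $\beta>0$ such that distinct $n$-simplices have Hausdorff distance greater than $\beta$. For $x\in S\cap W_c$, let $K_x$ be the union of the $n$-simplices of $S$ meeting $B(x,6)$.

By Lemma 2.1(a), $K_x$ is covered by a bounded number of sets of diameter less than $\beta$. A simplex is determined by which of these sets it meets. So $K_x$ has boundedly many simplices, and it falls into one of finitely many isometry types. Choose a finite 1-net in each type. If $y$ is a net point within distance $1$ of $x$, then $B(y,5)\subset K_x$. This proves (A3).

Finite type is invariant under rescaling, so the argument works at every scale. ∎

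A full cone in $S$ has dimension $n$, since it contains an open subset of an $n$-simplex.

**Proof of Theorem C.** A quasi-isometric embedding $\mathbb R^n\to X$ is at bounded distance from a continuous one, obtained by geodesic coning over the simplices of a periodic triangulation. Apply Lemmas 7.1 and 7.2 in case (Q), and then Theorem 6.1(b). ∎

**Proof of Theorem B.** Let $\xi\in K$, and choose a closed disc $D\subset\Lambda$ containing $\xi$ in its interior. Form $(S,\Gamma)$ in case (T), with $\varphi$ a homeomorphism onto $D$.

The set $\Gamma$ lies in a bounded neighbourhood of the geodesic cone over the boundary sphere of $D$. So all points of $\operatorname{int}D$ are interior in the sense of §2. Theorem 6.1(a) gives flat simplicial $n$-cones $C_i\subset S$ coarsely covering some $S\cap U_\varepsilon(\xi)$. Their boundaries lie in $D$, and they lie in $\operatorname{int}D$ if $\theta$ is small.

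By Lemma 7.1, each $\eta\in D$ near $\xi$ is a limit of points of $S\cap U_\varepsilon(\xi)$. Hence it belongs to some $\partial C_i$. Finitely many such neighbourhoods cover $K$. For any two of the resulting cones, apply Lemma 6.2 to the union of their supports. ∎

## 8. Proof of Theorem A

**Lemma 8.1.** *Let $S$ be a support of kind (T), and let $D$ be the image of its embedding $\varphi$. Suppose that $\eta\in D$ has a neighbourhood in $D$ isometric to an open subset of $\mathbb S^{n-1}$.*

*(a) $S$ contains a flat $n$-cone whose boundary is a round cap in $D$ centred at $\eta$.*

*(b) If $C\subset X$ is a flat cone and $\partial C$ contains a neighbourhood of $\eta$ in $D$, then $S\cap U_\varepsilon(\eta)\subset C$ for small $\varepsilon$.*

*Proof.* Identify a small cap about $\eta$ with a cap in $\mathbb S^{n-1}$. On its cone in $\mathbb R^n$, put $J(tv)=\rho_v(t)$. As $t\to\infty$,
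$$d(J(tz),J(tz'))/t\to|z-z'|\tag{8.1}$$
uniformly on bounded sets. Choose $U=U_\varepsilon(\eta)\subset W_c$ so that $S\cap U$ lies in a bounded neighbourhood of the image of $J$.

(a) We claim that $k=n$ on $S\cap U$, after shrinking $U$. We always have $k\le n$, by (3.2).

Let $x_i\in S$ converge to $\eta$, and put $t_i=|x_i|$. Then $d(x_i,J(t_i\eta))=o(t_i)$. Fix an orthonormal basis $e_1,\dots,e_n$ and a small $a>0$, and put $q_i^j=J(t_i(\eta+ae_j))$.

Fix $j$ and $\delta\in(0,1)$. Let $y\in S$ satisfy $d(x_i,y)=\delta\,d(q_i^j,x_i)$. Prolong $[q_i^j,x_i]$ and $[q_i^j,y]$ in $S$ to twice their lengths, with endpoints $z_i^j$ and $y'$. For small $a$, these prolongations exist and stay in $U$. By (8.1), the rescaled configuration is asymptotically Euclidean. Therefore
$$d(z_i^j,y')=2d(x_i,y)+o(t_i),$$
uniformly in $y$. By Lemma 4.1, $x_i$ is $\delta_i$-strained from each $q_i^j$, for some $\delta_i\to0$.

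Lemma 4.4 gives unit splitting functions $f^1,\dots,f^n$ on $S_\omega$. For $j\ne l$, the comparison angle at $x_i$ between either of $q_i^j,z_i^j$ and either of $q_i^l,z_i^l$ tends to $\pi/2$. Triangle comparison and (3.2) give $|f^j\pm f^l|\le\sqrt2$. So the $f^j$ are orthonormal. The last assertion of Lemma 4.4 gives $k(x_i)\ge n$ for almost all $i$. The sequence was arbitrary, so the claim follows.

Thus $S\cap U$ is partitioned into flat $n$-dimensional leaves. By Lemma 3.2, their geodesics continue as long as they stay in $U$. By Lemma 7.1 and Theorem 5.1, one leaf contains a ray $\sigma$ towards $\eta$. We have $B_X(\sigma(s),\varepsilon s)\subset U$.

The normal exponential map along $\sigma$ is therefore defined on the cone
$$\{(s,v)\in\mathbb R\times\mathbb R^{n-1}:|v|\le\varepsilon s/2\}.$$
Since the leaf is flat, this map is locally distance preserving, hence an isometric embedding. The boundary of its image is a round cap centred at $\eta$ and contained in $D$.

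(b) Otherwise there are $x_i\in S\setminus C$ converging to $\eta$. Prolong the shortest segment from $C$ to $x_i$ by length $a|x_i|$ in $S$, where $a>0$ is small. Its new endpoint $z_i$ satisfies $d(z_i,C)\ge a|x_i|$. On the other hand, for small $a$ the points $z_i$ are at bounded distance from rays $\rho_\zeta$ with $\zeta\in\partial C$. These rays stay within $d(p,C)$ of $C$, a contradiction. ∎

**Proof of Theorem A.** A *chart* at $u\in\Omega$ is an isometric embedding
$$g:\{tv:v\in V,\ t>T\}\to X,$$
where $V\subset\Omega$ is an open neighbourhood of $u$, such that $g(tv)\to\varphi(v)$ as $t\to\infty$ for every $v\in V$. Two charts have the same *germ* at $u$ if they agree on a smaller set of this form.

Apply Lemma 8.1 with $D$ the image of a small closed cap about $u$. Part (a) gives a chart $g$ with image in $S$. If $g'$ is another chart at $u$, part (b) shows that $(g')^{-1}g$ is defined on a smaller truncated cone. This map is a Euclidean isometry fixing an open set of directions at infinity, so it is a translation.

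Hence translations act simply transitively on the germs at each point. The germs therefore form a covering space of $\Omega$, whose local sheets are given by the translates of any one chart.

Choose $v\in K$ with $-v\notin C(K)$. Normalized straight-line homotopy contracts $K$ to $v$, so the covering has a section over $K$. Cover $K$ by the relative interiors of finitely many compact sets, on each of which the section is represented by one chart. By compactness of the overlaps, these charts agree over the overlaps beyond some radius $T$.

We obtain a locally distance preserving map from $\{z\in C(K):|z|>T\}$ to $X$, inducing $\varphi$. For large $s$, its domain contains the convex set $sv+C(K)$. Its restriction to this set is the required isometric embedding. ∎

## 9. Proof of Theorem D

Let $\Lambda\subset\partial_TX$ be a circle of length $l\le V$. It is a closed local geodesic [X, §2.4]. Form its support $S$ in case (T), with $H=\mathbb R^2$ and $\Gamma=\emptyset$. As the support of a cycle, $S$ is a union of original 2-cells.

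The contraction argument in Lemma 2.1 can now start from an arbitrarily large radius. So the covering bounds depend only on $V$. Consequently, the list in (A3) and the constant $\delta$ of Lemma 4.5, for $\alpha=\pi/2$, depend only on $X$ and $V$.

*The set $Z=\{x\in S:k(x)=0\}$ meets a number of cells bounded in terms of $X$ and $V$.*

By Lemma 4.5, no point of $Z$ is $\delta$-strained from any point. Choose $m>N(1,\delta/4)^2$. Choose $N_0$ so that every bounded subset of $S$ is a union of $N_0$ sets, each with at most a quarter of its diameter.

Suppose $Z$ contains a finite $\delta^{-2}$-separated set $Y_0$ with more than $N_0^m$ points. Then there are sets $Y_0\supset\dots\supset Y_m$, each with at least two points, such that $\operatorname{diam}Y_{i+1}\le\frac14\operatorname{diam}Y_i$. Choose $q\in Y_m$, and choose $x_i\in Y_i$ farthest from $q$. Then $d(q,x_i)\ge2d(q,x_{i+1})$ and $d(q,x_m)\ge\delta^{-2}$. This contradicts Lemma 4.2. So $Z$ is covered by at most $N_0^m$ balls of radius $\delta^{-2}$, and the assertion follows from cocompactness.

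*Outside $Z$, the Gauss curvature $\kappa$ vanishes and links have total length in $\pi\mathbb Z$.*

Let $f\in E(x)$ be a unit splitting function. It is affine on each segment $[y,y']$ in its domain. To see this, take $z$ inside the segment and differentiate $d(y,z+tf)+d(z+tf,y')$ at its minimum $t=0$, using (3.1). Formula (3.1) then shows that a short segment transverse to the flow sweeps out a flat parallelogram in $S$.

If $x$ is in an open 2-cell, this gives $\kappa(x)=0$. In general, it shows that each direction in $\operatorname{Lk}(x,S)$ other than $\pm f$ lies on an arc of length $\pi$ from $f$ to $-f$. The arc so constructed is determined by any of its interior points. These arcs therefore have disjoint interiors, which proves the assertion.

*Counting angles.*

By Lemma 8.1, near each point of $\Lambda$ the set $S$ agrees with a flat sector. Choose $\eta_1,\dots,\eta_b$ in cyclic order on $\Lambda$, so finely that any three consecutive arcs lie inside one of these neighbourhoods. Choose rays $\sigma_i\subset S$ towards $\eta_i$, and put $x_i=\sigma_i(T)$ for large $T$.

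The segment $[x_i,x_{i+1}]$ and the tails of $\sigma_i$ and $\sigma_{i+1}$ bound a flat convex region in $S$. Its two angles sum to $\pi+\angle(\eta_i,\eta_{i+1})$. Consecutive regions lie in a common sector and meet along a ray. Nonconsecutive regions are disjoint for large $T$, because their ideal arcs are disjoint. Together, the regions cover all but a bounded part of $S$.

The closure $S_0$ of the remaining part is compact, and its frontier is the polygon $x_1\dots x_b$. The angles of $S_0$ at these vertices sum to $b\pi-l$.

Triangulate $S_0$ geodesically, refining the cells. Sum the angles first by triangles, using Gauss–Bonnet, and then by vertices. The added vertices other than the $x_i$ contribute multiples of $\pi$. We obtain
$$l\equiv\sum_{v\in Z}\operatorname{length}\operatorname{Lk}(v,S)-\sum_{\tau\cap Z\ne\emptyset}\int_\tau\kappa\pmod\pi,$$
where $v$ and $\tau$ range over the original vertices and 2-cells of $S$.

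The number of terms is bounded in terms of $X$ and $V$. By cocompactness, each term belongs to a fixed finite set. Thus $l$ takes finitely many values modulo $\pi$, and hence finitely many values in $[0,V]$. ∎
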